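\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shM}{\mathscr{M}}
\newcommand{\shV}{\mathscr{V}}
\newcommand{\shX}{\mathscr{X}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PGO}{\operatorname{PGO}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lra}{\longrightarrow}
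\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Brauer groups for complete intersections]
      {Brauer groups for moduli of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Brauer group of the moduli stack of smooth complete
intersections of any positive dimension and any multidegree, over fields of
characteristic zero and, up to $p$-primary torsion, over fields of odd
characteristic $p$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Brauer class on a moduli stack attaches to every family a Brauer class on its
base, in a way compatible with base change. Such classes are easy to come by:
they appear whenever a projective space, or a quadratic form, is canonically
associated with the objects in question. It is much less clear how to find all
of them. This has been achieved for elliptic curves by Antieau and Meier
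\cite{AM}, and for hyperelliptic curves and curves of genus three by Di Lorenzo
and Pirisi \cite{DP1}, \cite{DP2}.

In higher dimensions, the basic examples of moduli stacks are those of smooth
complete intersections in projective space, see \cite{Benoist}. Their Picard
groups were computed by Di Lorenzo \cite{DL}. As to Brauer groups, Di Lorenzo
and Pirisi \cite{DP2} found the cyclic group of order $\gcd(d,6)$ for complex
plane curves of degree $d$. Reineke and Schr\"oer \cite{RS} treated the Hilbert
scheme of smooth odd-dimensional quadrics. Recently, Hartlieb and Pi \cite{HP}
showed that the space of smooth members of a sufficiently ample linear system on
a simply connected variety has a Brauer group of order at most two. They decided
the matter for the plane and for certain K3 surfaces and cubic fourfolds, and
asked for a Brauer--Severi scheme representing the non-trivial class for plane
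curves of even degree.

Here we solve the problem for all complete intersections. Let $\shM$ be the
stack of smooth complete intersections of positive dimension in $\PP^n$ that are
cut out by $r_j$ equations of degree $e_j$, where the $e_j\geq 2$ are distinct.
Over the complex numbers, our main result, Theorem \ref{main theorem}, reads
$$
\Br(\shM)\simeq\ZZ/g\ZZ\oplus(\ZZ/2\ZZ)^{\varepsilon},\qquad
g=\gcd(n+1,\,r_1e_1,\,r_2e_2,\ldots).
$$
One has $\varepsilon=1$ for complete intersections of even dimension and for
hypersurfaces of even degree, and $\varepsilon=0$ otherwise, except that
quadrics and intersections of two quadrics follow rules of their own. For
example, the Brauer groups for cubic surfaces, threefolds and fourfolds are
$\ZZ/2\ZZ$, $0$ and $\ZZ/6\ZZ$. For quartic surfaces one gets
$\ZZ/4\ZZ\oplus\ZZ/2\ZZ$, and for intersections of three quadrics in $\PP^5$ one
gets $\ZZ/6\ZZ\oplus\ZZ/2\ZZ$. The theorem applies to arbitrary ground fields of
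characteristic $p\neq 2$. It makes no assertion about $p$-primary torsion.

All generators are given by explicit Brauer--Severi schemes, which in particular
answers the question of Hartlieb and Pi. We also decide their alternative for
every $4$-jet ample linear system (Theorem \ref{linear systems}).

As in \cite{DP2} and \cite{HP}, the upper bound comes from the locus of
varieties with two nodes. In those papers, its class is computed by enumerative
methods. Only the parity of the class matters, however, and we read this off, in
any dimension, from the conductor of the discriminant. The lower bound comes
from the second Stiefel--Whitney class of the middle cohomology, an invariant
studied by Serre \cite{Serre} in dimension zero and by Saito \cite{Saito} in
general.

Sections \ref{brauer} and \ref{moduli} contain the background on Brauer groups
and on the stack $\shM$. In Section \ref{main} we state the main theorem and
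reduce it to an assertion about the complement of the discriminant. Section
\ref{parity} turns this into a parity condition, which is evaluated in Section
\ref{two nodes}. Quadrics and intersections of two quadrics are dealt with in
Section \ref{special cases}, and general linear systems in Section
\ref{systems}.


\section{Recollections on Brauer groups}\label{brauer}

We fix a ground field $k$ of characteristic $p\neq 2$, possibly $p=0$. For a
smooth quotient stack $\shX$ over $k$, we write $\Br(\shX)$ for the group of
those elements in the \'etale cohomology group $H^2(\shX,\GG_m)$ \emph{whose
order is finite and invertible in $k$}. The same convention applies to fields.

The group $\Br(\shX)$ injects into the Brauer group of any dense open substack.
It does not change if we remove a closed substack of codimension at least two,
or pass to an affine bundle over $\shX$; see \cite{DP2}, Section 1.3. Given a
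reductive group $G$, choose an open subset $E$ of a representation, with
complement of codimension at least two, such that $E\ra E/G$ is a $G$-torsor
over a quasiprojective scheme \cite{Totaro}. For a smooth $G$-variety $T$ put
$T_G=(T\times E)/G$. Then
$$
\Br([T/G])=\Br(T_G)\quad\text{and}\quad\Pic([T/G])=\Pic(T_G).
$$
For a Brauer--Severi scheme $P\ra X$ of positive relative dimension over a
connected base, there is an exact sequence
\begin{equation}\label{leray}
\Pic(P)\stackrel{\deg}{\lra}\ZZ\lra H^2(X,\GG_m)\lra H^2(P,\GG_m),
\end{equation}
in which the image of $\ZZ$ is generated by the Brauer class $[P]$
(\cite{Giraud}, Chapter V, Theorem 4.8.3).

\begin{proposition}\label{residue}
Suppose $k$ is algebraically closed. Let $A$ be an affine or projective space,
$\Delta\subset A$ an integral hypersurface, and $q\geq 1$ invertible in $k$.
Then the $q$-torsion in $\Br(A\smallsetminus\Delta)$ is isomorphic to the group
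of all $f\in k(\Delta)^\times/k(\Delta)^{\times q}$ such that the Weil divisor
$\divi(f)$ on $\Delta$ is divisible by $q$.
\end{proposition}

\proof
Choose a primitive $q$-th root of unity. According to Bloch and Ogus \cite{BO},
the complex of residue maps
$$
0\lra\Br(k(A))[q]\lra\bigoplus_{x\in A^{(1)}}k(x)^\times/k(x)^{\times q}
\stackrel{\divi}{\lra}\bigoplus_{x\in A^{(2)}}\ZZ/q\ZZ
$$
has cohomology $\Br(A)[q]=0$ at the first term, and its cohomology at the second
term embeds into $H^3(A,\ZZ/q\ZZ)=0$. By purity,
$\Br(A\smallsetminus\Delta)[q]$ consists of the classes having no residue away
from $\Delta$.
\qed

\medskip
Next we recall the second Stiefel--Whitney class, compare \cite{Serre} and
\cite{Saito}. Fix an odd prime $\ell\neq p$. An \emph{orthogonal local system}
$\shV$ on a connected stack $\shX$ is a locally constant sheaf of
finite-dimensional $\FF_\ell$-vector spaces with a nondegenerate symmetric
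bilinear form. It defines a torsor under the finite orthogonal group $\Gamma$ of
a stalk. In the Clifford algebra of the stalk over $\bar{\FF}_\ell$, the vectors
of square $1$ generate a double cover of the orthogonal group over
$\bar{\FF}_\ell$, each such vector lifting the corresponding reflection. By
restriction we obtain a central extension
$$
1\lra\{\pm1\}\lra\tilde{\Gamma}\lra\Gamma\lra 1,
$$
in which \emph{the lifts of reflections in two orthogonal vectors anticommute}.
The coboundary of the torsor gives an element $w(\shV)\in\Br(\shX)$ killed by
two. It is the class of an explicit Brauer--Severi scheme: take the
$(-1)$-eigenspace of the central involution in the group algebra
$k[\tilde{\Gamma}]$, and twist its projectivization by the $\Gamma$-torsor.

\begin{proposition}\label{symbol}
Let $\shV$ be an orthogonal local system over a field $K\supset k$ in which $-1$
is a square. If its monodromy group has order at most two, then $w(\shV)=0$. If
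$\shV$ is trivialized by a biquadratic extension $K(\sqrt{t_1},\sqrt{t_2})$, and
two elements of the Galois group have anticommuting lifts to $\tilde{\Gamma}$,
then $w(\shV)$ is the class of the quaternion algebra $(t_1,t_2)$.
\end{proposition}

\proof
A central extension of $(\ZZ/2\ZZ)^2$ by $\ZZ/2\ZZ$ has class
$ax_1^2+bx_1x_2+cx_2^2$, where $x_1,x_2$ are the coordinate characters, and it
is nonabelian precisely if $b=1$. Both assertions follow, because
$(t,t)=(t,-1)$ is trivial for all $t\in K^\times$.
\qed

\medskip
For a smooth proper morphism $f$ of even relative dimension $2j$, the
\emph{middle cohomology} $R^{2j}f_*\FF_\ell(j)$ is an orthogonal local system,
by Poincar\'e duality. We shall use the Picard--Lefschetz formula in the
following form (\cite{SGA7}, Expos\'e XV, Section 3):

\begin{proposition}\label{picard lefschetz}
Let $X$ be a regular scheme, proper and flat of even relative dimension over a
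strictly henselian discrete valuation ring containing $k$. Suppose that the
morphism is smooth except at exactly $a$ ordinary quadratic points of the closed
fiber. Then inertia acts on the middle cohomology of the generic fiber through
its quotient of order two. The generator acts as a product of reflections in $a$
pairwise orthogonal anisotropic vectors.
\end{proposition}


\section{Recollections on complete intersections and their moduli}
\label{moduli}

Fix integers $1\leq c<n$ and a \emph{multidegree} ${\bf d}=(d_1,\ldots,d_c)$
with $2\leq d_1\leq\ldots\leq d_c$, and put $m=n-c$. Let $e_1<e_2<\ldots$ be the
distinct values of the $d_i$, and let $r_j$ be the multiplicity of $e_j$. The
smooth complete intersections of multidegree ${\bf d}$ form a smooth open
subscheme $H$ of the Hilbert scheme of $\PP^n$. Their \emph{moduli stack} is
$$
\shM=[H/\PGL_{n+1}],
$$
see \cite{Benoist}. The universal family has relative dimension $m$ and is
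embedded in a Brauer--Severi scheme $P\ra\shM$ of relative dimension $n$.

Put $\shE=\bigoplus_i\O_{\PP^n}(d_i)$ and $V=H^0(\PP^n,\shE)$. Let $U\subset V$
be the open set of all $s=(f_1,\ldots,f_c)$ whose zero scheme $X_s$ is smooth of
dimension $m$. Its complement $\Delta$ is the \emph{discriminant}. The group
$\tilde{G}=\GL_{n+1}\times\prod_j\GL_{r_j}$ acts on $V$ by
$(a,b)\cdot s=b(s\circ a^{-1})$. The central subgroup
$$
C=\{(u,u^{e_1},u^{e_2},\ldots)\mid u\in\GG_m\}
$$
acts trivially on $V$ and on $\PP^n$, and we set $G=\tilde{G}/C$.

Consider the morphism $U/\prod_j\GL_{r_j}\ra H$. Its fiber over a complete
intersection with homogeneous ideal $I$ consists of the choices, for each $j$,
of a complement in $I_{e_j}$ to the subspace generated by the equations of lower
degree. These spaces form vector bundles and subbundles on $H$, so the morphism
is an affine bundle. The same then holds for $[U/G]\ra\shM$, whence
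$$
\Br(\shM)=\Br(U_G)\quad\text{and}\quad\Pic(\shM)=\Pic(U_G).
$$

The \emph{Cayley trick} (see \cite{GKZ}) describes $\Delta$ in terms of a single
linear system. Let $Y=\PP(\shE)$ be the variety of pairs $y=(x,\lambda)$, where
$x\in\PP^n$ and $\lambda$ is a non-zero linear form on the fiber $\shE(x)$, up
to scalars. It has dimension $N=n+c-1$. The sheaf $L=\O_Y(1)$ is very ample, and
$H^0(Y,L)=V$. We say that a section of $L$ is \emph{singular} at $y$ if it
vanishes there to order at least two, and that it has a \emph{node} at $y$ if,
in addition, its Hessian at $y$ is nondegenerate.

In a local frame of $\shE$ for which $\lambda$ is the last coordinate, the
section $s$ of $L$ takes the form
$\lambda_1f_1+\ldots+\lambda_{c-1}f_{c-1}+f_c$, and $y$ is given by $x$ and
$\lambda_1=\ldots=\lambda_{c-1}=0$. Thus $s$ is singular at $y$ if and only if
\begin{equation}\label{singular}
s(x)=0\quad\text{and}\quad\lambda\circ ds_x=0.
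\end{equation}
In particular, $\Delta$ is the set of sections of $L$ that are singular
somewhere. The singular point $y$ is a node if and only if
$df_1,\ldots,df_{c-1}$ are independent at $x$ and the Hessian of $f_c$ is
nondegenerate on their common kernel. In this case $x$ is an ordinary quadratic
point of $X_s$, and $y$ is the only singular point above $x$.

The discriminant is a geometrically integral hypersurface. For ${\bf d}=(2)$
this is clear, and for the other multidegrees it will be reproved in Propositions
\ref{branches} and \ref{ordinary}. We write $\delta$ for its reduced equation.
This is a semiinvariant, whose character $\chi_\delta$ is non-trivial because
$G$ contains the homotheties of $V$. Since $\Pic(U)=0$ and the units on $U$ are
the scalar multiples of the powers of $\delta$, all units on $U_G$ are constant,
and
\begin{equation}\label{picard}
\Pic(\shM)=\operatorname{Hom}(G,\GG_m)/\ZZ\chi_\delta.
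\end{equation}
The torsion subgroup of this group is cyclic. For explicit formulas we refer to
\cite{DL}.


\section{The main result}\label{main}

Three integers enter into the description of the Brauer group.

\begin{definition}
Let $g$ be the greatest common divisor of $n+1$ and all the $r_je_j$, and let
$r$ be the order of the torsion subgroup of $\Pic(\shM)$. If $p>0$, we replace
both by their prime-to-$p$ parts. The integer $\varepsilon$ is given by the
following table:
$$
\begin{array}{l|cc}
 & m\text{ even} & m\text{ odd}\\ \hline
{\bf d}=(2) & 0 & 1\\
{\bf d}=(2,2) & 2 & 1\\
{\bf d}=(d)\text{ with $d\geq 4$ even} & 1 & 1\\
\text{all other }{\bf d} & 1 & 0
\end{array}
$$
\end{definition}

\begin{theorem}\label{main theorem}
For every field $k$ of characteristic $p\neq 2$, every $1\leq c<n$ and every
multidegree ${\bf d}$, we have
$$
\Br(\shM)\simeq\Br(k)\oplus H^1(k,\ZZ/r\ZZ)\oplus\ZZ/g\ZZ\oplus
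(\ZZ/2\ZZ)^{\varepsilon}.
$$
The summand $\ZZ/g\ZZ$ is generated by the class of the ambient Brauer--Severi
scheme $P$, or by its prime-to-$p$ component if $p>0$.
\end{theorem}

We first isolate the summand $\ZZ/g\ZZ$. The argument consists in passing to the
Brauer--Severi scheme and then comparing weights of a central torus. It is the
one used by Reineke and Schr\"oer \cite{RS} for quiver moduli, and goes back to
\cite{BBGN}.

\begin{proposition}\label{framing}
The kernel of $\Br(\shM)\ra\Br(U)$ is cyclic of order $g$, with the generator
indicated in the theorem.
\end{proposition}

\proof
The pullback of $P$ to $U_G$ is $(U\times\PP^n)_G=(U\times E)/G_x$, where $G_x$
is the stabilizer of a rational point $x\in\PP^n$. Using $C$ to normalize the
action on the line $x$, we see that
$$
G_x\simeq(\GG_a^n\rtimes\GL_n)\times\prod_j\GL_{r_j}.
$$
Torsors under this group are Zariski locally trivial. So
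$U\times E\ra(U\times\PP^n)_G$ has a rational section, and the Brauer group of
$(U\times\PP^n)_G$ injects into $\Br(U\times E)=\Br(U)$. By (\ref{leray}), the
kernel in question is the intersection of $\Br(\shM)$ with the cyclic group
generated by $[P]$.

The order of $[P]$ may be computed on the smooth variety $V_G$, which contains
$U_G$ as a dense open subset. By (\ref{leray}), it is the least positive fiber
degree of a $G$-linearized invertible sheaf on $V\times E\times\PP^n$. The
$\tilde{G}$-linearized invertible sheaves there are the $\O(a)\otimes\chi$, with
$\chi$ a character of $\tilde{G}$. Such a linearization descends to $G$ if and
only if $C$ acts trivially, that is, if $\chi$ has weight $a$ on $C$. The
characters of $\tilde{G}$ are generated by the determinants of its factors,
whose weights are $n+1$ and the $r_je_j$. Hence the order of $[P]$ is their
greatest common divisor.
\qed

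\medskip
The geometric content of the theorem is the following statement, which will be
established in Sections \ref{parity}--\ref{special cases}.

\begin{proposition}\label{complement}
Suppose that $k$ is algebraically closed and ${\bf d}\neq(2)$. Then
$\Br(U)\simeq(\ZZ/2\ZZ)^\varepsilon$, and this group has a basis consisting of
pullbacks of $2$-torsion classes on $\shM$ that are defined over the prime
field.
\end{proposition}

\noindent\emph{Proof of Theorem \ref{main theorem}.}
Over an algebraic closure $\bar{k}$, Propositions \ref{framing} and
\ref{complement} give
$$
\Br(\shM_{\bar{k}})=\ZZ/g\ZZ\oplus(\ZZ/2\ZZ)^\varepsilon,
$$
and the generators of the summands come from classes of the same orders over
$k$. For ${\bf d}=(2)$, this is Proposition \ref{quadrics} below. Hence
$\Br(\shM)\ra\Br(\shM_{\bar{k}})$ is a split surjection. Since purely
inseparable extensions do not affect torsion prime to $p$, we may replace
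$\bar{k}$ by the separable closure $k^s$ when computing its kernel.

Let $B$ be the kernel of $H^2(U_G,\GG_m)\ra H^2(U_G\otimes k^s,\GG_m)$. The
units on $U_G\otimes k^s$ are constant, so the Hochschild--Serre spectral
sequence yields an exact sequence
$$
H^2(k,\GG_m)\lra B\lra H^1(k,\Pic(U_G\otimes k^s))\lra H^3(k,\GG_m).
$$
If $k$ is infinite, then $U_G$ has a rational point. This makes the first map
split injective and the last map zero. If $k$ is finite, both outer terms
vanish. By (\ref{picard}), the Picard group is finitely generated with trivial
Galois action, so only its torsion subgroup contributes to $H^1$. Taking
prime-to-$p$ parts, we find that the kernel of
$\Br(\shM)\ra\Br(\shM_{\bar{k}})$ is $\Br(k)\oplus H^1(k,\ZZ/r\ZZ)$.
\qed

\medskip
The morphism $U\ra H$ has rational sections, so $\Br(H)$ injects into $\Br(U)$.
Under the assumptions of Proposition \ref{complement}, we therefore also obtain
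$\Br(H)\simeq(\ZZ/2\ZZ)^\varepsilon$ for the Hilbert scheme.


\section{Reduction to a parity condition}\label{parity}

From now on, $k$ is algebraically closed. In this section, $Y$ is an arbitrary
smooth connected projective variety of dimension $N\geq 1$, and $L$ is a very
ample invertible sheaf. Put $V=H^0(Y,L)$ and $v=\dim V$, and consider
\begin{align*}
\Sigma&=\{(s,y)\in V\times Y\mid s\text{ is singular at }y\},\\
Z&=\{(s,y,y')\in V\times Y\times Y\mid y\neq y'\text{ and }s
   \text{ is singular at both points}\}.
\end{align*}
The variety $\Sigma$ is the kernel of the surjection from $V\otimes\O_Y$ onto
the bundle of first jets $J^1(L)$. So it is a vector bundle over $Y$, of total
dimension $v-1$. Let $\Delta\subset V$ be its image and $\nu:\Sigma\ra\Delta$
the projection, which is proper.

\begin{definition}
We call the pair $(Y,L)$ \emph{ordinary} if the following holds:
\begin{enumerate}
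\item Some section of $L$ has a node, and $\dim Z\leq v-2$.
\item Each irreducible component of $Z$ of dimension $v-2$ is stable under the
exchange of $y$ and $y'$.
\item For a general point $(s,y,y')$ of such a component, $s$ has nodes at $y$
and $y'$, and the line joining $y$ and $y'$ in the embedding given by $L$
contains no third point of $Y$.
\end{enumerate}
\end{definition}

Let $Z_1,\ldots,Z_t$ be the components of dimension $v-2$. Write
$D_i\subset\Sigma$ and $B_i\subset\Delta$ for the closures of their images under
$(s,y,y')\mapsto(s,y)$ and $(s,y,y')\mapsto s$.

\begin{proposition}\label{branches}
Suppose $(Y,L)$ is ordinary. Then $\Delta$ is a hypersurface, and $\nu$ is
birational and contracts no divisor. The $B_i$ are pairwise distinct, and they
are precisely the prime divisors of $\Delta$ over whose general point $\nu$ is
not injective. At a general point of $B_i$, the hypersurface $\Delta$ consists
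of two smooth transversal branches. Moreover, $D_i$ is the only prime divisor
dominating $B_i$, and it has degree two over $B_i$.
\end{proposition}

\proof
As $\dim Z<\dim\Sigma$, the map $\nu$ is generically injective, and $\Delta$ is
a hypersurface. A divisor contracted by $\nu$ would give a subset of $Z$ of
dimension at least $v-1$, so there is none. In local coordinates, the tangent
space of $\Sigma$ at $(s,y)$ consists of the pairs $(\dot{s},\xi)$ with
$$
\dot{s}(y)=0\quad\text{and}\quad
d\dot{s}_y+\operatorname{Hess}_y(s)(\xi)=0.
$$
So if $y$ is a node, then $\nu$ is unramified at $(s,y)$, and the corresponding
branch of $\Delta$ is smooth, with the evaluation $\operatorname{ev}_y\in V^\vee$
as conormal vector. In particular $\nu$ is birational. Since $L$ is very ample,
the branches belonging to two different nodes are transversal.

It also follows that a triple $(s,y,y')$ with two nodes is isolated in its fiber
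over $s$. Thus $Z_i\ra B_i$ is generically finite, and $B_i$ is a divisor.

Now let $B\subset\Delta$ be any prime divisor whose general point $s$ has at
least two singular points. For dimension reasons, each ordered pair of distinct
singular points of $s$ gives a general point of some $Z_i$. So all singular
points $y$ of $s$ are nodes. As $s$ is general in $B$, each $(s,y)$ lies on a
divisor dominating $B$, so each branch of $\Delta$ at $s$ contains $B$. Hence
all the $\operatorname{ev}_y$ lie in the conormal space of $B\subset V$ at $s$,
which is two-dimensional. In other words, the singular points are collinear, and
by condition (3) there are exactly two. The fiber of $Z$ over $s$ thus consists
of two points. By condition (2) they lie on the same component $Z_i$, and, being
general there, on no other. This gives the remaining assertions.
\qed

\medskip
All these objects are stable under homotheties of $V$. In the next statement we
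let $A$ be either $V$ or the projective space $|L|$, and in the second case we
use the same letters $\Delta,\Sigma,B_i,D_i$ for the projectivizations. Let
$\zeta\in\Pic(\Sigma)$ be zero if $A=V$, and the pullback of the hyperplane
class if $A=|L|$. The first assertion below is a variant of the criterion in
\cite{HP}, Section 1; compare also \cite{DP2}, Section 2. The second assertion
makes it effective.

\begin{proposition}\label{criterion}
Suppose that $(Y,L)$ is ordinary and that $\Pic(Y)$ is torsion-free. Then
$\Br(A\smallsetminus\Delta)$ is isomorphic to the kernel of
$$
(\ZZ/2\ZZ)^t\lra\Pic(\Sigma)/2\Pic(\Sigma),\qquad
(a_i)\longmapsto\sum a_iD_i.
$$
Furthermore, we have the congruence
$$
D_1+\ldots+D_t\equiv(N+1)L+(N+1+\deg\Delta)\zeta\quad\text{modulo }
2\Pic(\Sigma).
$$
\end{proposition}

\proof
Let $D\subset\Sigma$ be a prime divisor different from the $D_i$. By Proposition
\ref{branches}, it is the only prime divisor over $B=\nu(D)$, and $k(D)$ is
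purely inseparable over $k(B)$. So the degree $[k(D):k(B)]$ is $1$ or a power of
$p$.

Let $q$ be an even integer invertible in $k$. The units on $\Sigma$ are constant
and $\Pic(\Sigma)$ is torsion-free. Therefore taking divisors identifies
$k(\Sigma)^\times/k(\Sigma)^{\times q}$ with the kernel of
$\Div(\Sigma)/q\ra\Pic(\Sigma)/q$. The divisor of a function on $\Delta$ is the
direct image of its divisor on $\Sigma$. According to Proposition \ref{residue},
the $q$-torsion of $\Br(A\smallsetminus\Delta)$ is thus the group of all
$\sum b_DD\in\Div(\Sigma)/q$ whose class and whose direct image both vanish
modulo $q$. The condition on the direct image says that $2b_{D_i}=0$, and that
$b_D=0$ for all other $D$. Write $b_{D_i}=a_iq/2$. As $\Pic(\Sigma)$ is
torsion-free, the condition on the class becomes $\sum a_iD_i\in 2\Pic(\Sigma)$.
This finite group does not depend on $q$, and the first assertion follows.

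For the second assertion we may discard subsets of codimension two in $\Sigma$,
and so assume that $\nu$ is the normalization map. The hypersurface $\Delta$ is
Gorenstein. Duality for the finite morphism $\nu$ gives
$$
K_\Sigma=\nu^*(K_A+\Delta)-F,
$$
where $F$ is the conductor divisor. It has multiplicity one along each $D_i$,
because there two smooth branches cross transversally. We claim that its
multiplicity $\mu$ along any other prime divisor $D$ is even. Let $R$ be the
local ring of $\Delta$ at the generic point of $B=\nu(D)$, with normalization
$R'$ and conductor ideal $\mathfrak{c}$. Then
$R/\mathfrak{c}=\operatorname{Ext}^1_R(R'/R,R)$. This module has the same length
as $R'/R$, since $R$ is a one-dimensional Gorenstein ring. Consequently
$$
\mu\cdot[k(D):k(B)]=\operatorname{length}_R(R'/\mathfrak{c})
=2\operatorname{length}_R(R'/R).
$$
The degree on the left is odd, which proves the claim. So $F\equiv\sum D_i$
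modulo two.

Finally, $\Sigma\subset A\times Y$ is the zero scheme of a regular section of
$J^1(L)$, twisted by the hyperplane class if $A=|L|$. This bundle has rank
$N+1$, and $c_1(J^1(L))=K_Y+(N+1)L$. Adjunction yields
$$
K_\Sigma=\nu^*K_A+2K_Y+(N+1)(L+\zeta).
$$
Hence $F=(\deg\Delta)\zeta-2K_Y-(N+1)(L+\zeta)$, and the congruence follows.
\qed


\section{Complete intersections with two nodes}\label{two nodes}

We return to $Y=\PP(\shE)$ and $L=\O_Y(1)$.

\begin{proposition}\label{ordinary}
If ${\bf d}\neq(2)$, then the pair $(Y,L)$ is ordinary. We have $t=2$ for
${\bf d}=(2,2)$, and $t=1$ otherwise.
\end{proposition}

\proof
We stratify $Z$ according to the position of $y=(x,\lambda)$ and
$y'=(x',\lambda')$. The pairs with $x=x'$ occur only for $c\geq 2$. They form a
variety of dimension $n+2c-2$, and each of them imposes $c+2n$ independent
conditions (\ref{singular}). So this stratum of $Z$ has dimension
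$v-2-m\leq v-3$.

Suppose $x\neq x'$, and choose homogeneous coordinates with
$x=(1:0:\ldots:0)$ and $x'=(0:1:0:\ldots:0)$. The first jets of $f_i$ at these
points are given by the coefficients of the monomials $x_0^{d_i-1}x_j$ and
$x_1^{d_i-1}x_j$. These monomials are pairwise distinct, except that $x_0x_1$
occurs twice if $d_i=2$. Thus the $2(n+c)$ non-zero linear forms on $V$ arising
from (\ref{singular}) involve pairwise disjoint sets of coefficients, with the
possible exception of
$$
\sum_i\lambda_i\cdot(\text{coefficient of }x_0^{d_i-1}x_1\text{ in }f_i),
\qquad
\sum_i\lambda'_i\cdot(\text{coefficient of }x_0x_1^{d_i-1}\text{ in }f_i).
$$
Let $\rho$ be the number of indices with $d_i=2$. The two displayed forms are
proportional precisely if $y$ and $y'$ lie in
$\PP(\O(2)^{\rho})=\PP^n\times\PP^{\rho-1}$ and have the same second coordinate.
For $\rho\geq1$, such pairs form an irreducible variety $\Theta$ of dimension
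$2n+\rho-1$; for $\rho=0$ we put $\Theta=\emptyset$. The part $Z''$ of $Z$ lying
over $\Theta$ is a vector bundle, of total dimension
$$
(2n+\rho-1)+v-(2n+2c-1)=v-2c+\rho.
$$
Since ${\bf d}\neq(2)$, this is at most $v-2$, with equality only for
${\bf d}=(2,2)$. The remaining pairs form a dense open subset of $Y\times Y$.
The part $Z'$ of $Z$ lying over it is a vector bundle of total dimension
$2N+v-2(N+1)=v-2$. Both $Z'$ and $Z''$ are stable under the exchange of $y$ and
$y'$. This gives the dimension bound, condition (2) and the value of $t$.

Having a node is an open condition. By irreducibility and symmetry, it suffices
to find one point $(s,y,y')$ on each component such that $y$ is a node. For
$Z'$, keep $x$ and $x'$ as above, let $\lambda$ be the last and $\lambda'$ the
first coordinate of $\shE$, and put
$$
f_i=x_0^{d_i-1}x_{n+1-i}\quad(i<c),\qquad
f_c=x_0^{d_c-2}(x_1x_2+x_3^2+\ldots+x_{m+1}^2).
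$$
All these forms vanish at $x$ and $x'$. The form $f_c$ is singular at $x$, and
$f_1$ is singular at $x'$; for $c=1$ the latter uses $d_1\geq 3$. The criterion
in Section \ref{moduli} shows that $y$ is a node. For $Z''$ and
${\bf d}=(2,2)$, take
\begin{equation}\label{special pencil}
f_1=x_0^2+\ldots+x_n^2,\qquad f_2=a_2x_2^2+\ldots+a_nx_n^2
\end{equation}
with distinct non-zero $a_i$. The only quadric in this pencil whose vertex meets
$X_s$ is $f_2=0$. So $s$ has exactly two singular points. They lie over
$(1:\pm\sqrt{-1}:0:\ldots:0)$, have the same $\lambda$, and are nodes.

It remains to see that three distinct points $y,y',y''\in Y$ with $x\neq x'$ are
never collinear. After exchanging $y$ and $y'$ if necessary, we have
$x\notin\{x',x''\}$. Choose two linear forms that vanish at $x'$ and $x''$,
respectively, but not at $x$. Multiply their product by a section of the
globally generated sheaf $\shE(-2)$ that is not killed by $\lambda$. The
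resulting section of $L$ vanishes at $y'$ and $y''$, but not at $y$.
\qed

\medskip
We have $N+1\equiv m$ modulo two. Moreover, $L$ is divisible by two in $\Pic(Y)$
if and only if $c=1$ and $d_1$ is even, because for $c\geq 2$ it has degree one
on the fibers of $Y\ra\PP^n$. Applying Proposition \ref{criterion} with $A=V$,
where $\Pic(\Sigma)=\Pic(Y)$, we conclude that
\begin{equation}\label{generic case}
\Br(U)\simeq(\ZZ/2\ZZ)^\varepsilon\qquad\text{for }{\bf d}\neq(2),(2,2).
\end{equation}

Our next task is to lift the non-zero class to $\shM$. Assume ${\bf d}\neq(2)$,
and let $s\in V$ be a section with exactly two singular points, both of them
nodes. Such sections exist by Propositions \ref{branches} and \ref{ordinary}.
Let $R$ be the strict henselization of $\O_{V,s}$, with field of fractions $K$.
In $R$ we can write $\delta=t_1t_2$, where $t_1,t_2$ are part of a regular
system of parameters. The quaternion algebra $(t_1,t_2)$ over $K$ is
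non-trivial, since its residue along $t_1=0$ is the non-square $t_2$.

\begin{proposition}\label{monodromy}
Let $\shV$ be one of the following orthogonal local systems on $U$:
\begin{enumerate}
\item the middle cohomology of the universal complete intersection, if $m$ is
even;
\item the middle cohomology of the double cover $z^2=f(x)$ of $\PP^n$, if
${\bf d}=(d)$ with $d$ even and $m$ odd.
\end{enumerate}
Then $\shV$ is trivialized by $K(\sqrt{t_1},\sqrt{t_2})$. If $\sigma_i$ denotes
the automorphism changing the sign of $\sqrt{t_i}$ only, then $\sigma_1$ and
$\sigma_2$ act as reflections in two orthogonal vectors.
\end{proposition}

\proof
In both cases the family has even relative dimension, and it extends to a proper
flat family over $R$ with regular total space. The closed fiber has two ordinary
quadratic points, and the fiber over the generic point of $t_i=0$ has one. By
Proposition \ref{picard lefschetz}, inertia along $t_i=0$ acts through a
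reflection. So $\shV$ becomes unramified in codimension one over the regular
strictly henselian ring $R[\sqrt{t_1},\sqrt{t_2}]$, hence trivial by purity of
the branch locus, and each $\sigma_i$ acts as a reflection.

Now restrict the family to a general line through $s$. The total space stays
regular, and both $t_i$ become uniformizers, so inertia acts through
$\sigma_1\sigma_2$. By Proposition \ref{picard lefschetz}, this element acts
non-trivially. Thus the two reflections are distinct. Since they commute, their
vectors are orthogonal.
\qed

\medskip
Suppose that $m$ is even. Then the local system $\shV$ in (1) is defined on
$\shM$ over the prime field, and we put $\beta=w(\shV)$. By Propositions
\ref{monodromy} and \ref{symbol}, its image in $\Br(K)$ is $(t_1,t_2)\neq 0$.

Suppose now that ${\bf d}=(d)$ with $d\geq 4$ even, and that $m$ is odd, so $n$
is even. The double cover in (2) need not descend to $\shM$, and we twist it by
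the discriminant. As $\nu$ is birational, the degree of $\delta$ is
$$
e=\deg c_n(J^1(\O(d)))=(n+1)(d-1)^n,
$$
which is odd. The character $\chi_\delta$ is trivial on $C$. Hence its value on
$(a,b)\in\tilde{G}=\GL_{n+1}\times\GG_m$ is $b^e\det(a)^{-d(d-1)^n}$. The
function $\delta(f)f(x)$ therefore transforms by the square of the character
$$
\psi(a,b)=b^{(e+1)/2}\det(a)^{-d(d-1)^n/2},
$$
which has weight $d/2$ on $C$. Letting $\tilde{G}$ act on $z$ through $\psi$, we
get a $G$-action on the family of double covers
\begin{equation}\label{double cover}
z^2=\delta(f)f(x)\qquad\text{in }U\times\PP(1,\ldots,1,d/2).
\end{equation}
So this family is defined on $\shM=[U/G]$ over the prime field. Let $\shV'$ be
its middle cohomology, and put $\beta=w(\shV')$.

\begin{proposition}
The image of this class $\beta$ in $\Br(K)$ is again $(t_1,t_2)$.
\end{proposition}

\proof
Let $\shV=\shV^+\oplus\shV^-$ be the orthogonal decomposition under the covering
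involution $\iota$ of $z^2=f(x)$. The summand $\shV^+$ comes from $\PP^n$ and is
constant, so the two vectors in Proposition \ref{monodromy} lie in $\shV^-$.
After rescaling them over $\bar{\FF}_\ell$, we extend them to an orthonormal
basis $u_1,\ldots,u_h$ of a stalk of $\shV^-$. The family (\ref{double cover})
is the quadratic twist by $\delta=t_1t_2$. Hence $\sigma_i$ acts on $\shV'$ as
the product of $\iota$ and the reflection in $u_i$. Up to sign, the lifts of
$\sigma_1$ and $\sigma_2$ are thus $u_2\omega$ and $u_1\omega$, where
$\omega=u_3\cdots u_h$. The element $\omega$ commutes with $u_1$ and with $u_2$
up to the same sign, so these lifts anticommute, and Proposition \ref{symbol}
applies.
\qed

\medskip
In view of (\ref{generic case}), Proposition \ref{complement} is now proved for
all ${\bf d}\neq(2,2)$. For $n=2$, the Brauer--Severi scheme attached to $\shV'$
in Section \ref{brauer} represents the non-zero class on the space of smooth
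plane curves of even degree, as asked for in \cite{HP}.


\section{The two special cases}\label{special cases}

Consider first ${\bf d}=(2,2)$, so that $n\geq 3$. We identify quadratic forms
with symmetric matrices. A pair $(f_1,f_2)$ lies in $U$ if and only if the
binary form $\det(\lambda_1f_1+\lambda_2f_2)$ has $n+1$ distinct roots
(\cite{Reid}, Proposition 2.1). These roots form a finite \'etale covering of
$\shM$, defined over the prime field. Let $\beta'$ be the class $w$ of the
resulting permutation local system. For even $m$, we also have the class $\beta$
of the preceding section.

\begin{proposition}
Let ${\bf d}=(2,2)$. Then $\Br(U)$ is an $\FF_2$-vector space, with basis
$\beta'$ if $m$ is odd, and with basis $\beta,\beta'$ if $m$ is even.
\end{proposition}

\proof
By Propositions \ref{criterion} and \ref{ordinary}, the group $\Br(U)$ is a
subgroup of $(\ZZ/2\ZZ)^2$. For odd $m$ it is a proper subgroup, because then
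$D_1+D_2\equiv L$ is not divisible by two.

Choose distinct scalars $a_1,\ldots,a_{n-1}$. Over the field $k(\tau_1,\tau_2)$,
consider the pencil for which $f_1+\lambda f_2$ is block diagonal, with blocks
$$
\begin{pmatrix}1&\lambda-a_1\\ \lambda-a_1&\tau_1\end{pmatrix},\quad
\begin{pmatrix}1&\lambda-a_2\\ \lambda-a_2&\tau_2\end{pmatrix},\quad
(\lambda-a_3),\quad\ldots,\quad(\lambda-a_{n-1}).
$$
Its roots are $a_1\pm\sqrt{\tau_1}$, $a_2\pm\sqrt{\tau_2}$ and
$a_3,\ldots,a_{n-1}$. The Galois group is generated by two disjoint
transpositions, which are reflections in orthogonal vectors. By Proposition
\ref{symbol}, the class $\beta'$ takes the value $(\tau_1,\tau_2)\neq0$ at this
point of $U$. So $\beta'\neq 0$ in $\Br(U)$.

Now let $m$ be even, and form $R$ and $K$ for the section $s$ given by
(\ref{special pencil}). We have seen that $\beta$ is non-zero in $\Br(K)$. On
the other hand, the determinant of this pencil has one double root, and all its
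other roots are simple. By Hensel's Lemma, the monodromy group of the roots over
$K$ has order at most two, so $\beta'$ vanishes in $\Br(K)$. Hence $\beta$ and
$\beta'$ are linearly independent.
\qed

\medskip
This completes the proof of Proposition \ref{complement}. We are left with
quadrics. In odd dimension, the analogue of the following statement for the
Hilbert scheme is due to Reineke and Schr\"oer \cite{RS}.

\begin{proposition}\label{quadrics}
Let ${\bf d}=(2)$. Then $\Br(\shM)$ has order two. It is generated by the class
of the even Clifford algebra if $m$ is odd, and by $[P]$ if $m$ is even. In both
cases, the generator comes from a $2$-torsion class over the prime field.
\end{proposition}

\proof
The stack $\shM$ is the classifying stack of $Q=\PGO_{n+1}$. Choose $E$ as in
Section \ref{brauer} for this group. The identity component $Q^0$ is semisimple,
and the exact sequence
$$
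\Pic(E)\lra\Pic(Q^0)\lra\Br(E/Q^0)\lra\Br(E)
$$
from \cite{Sansuc}, Proposition 6.10 identifies $\Br(E/Q^0)$ with $\Pic(Q^0)$.
The latter is the character group of the kernel of the simply connected covering
of $Q^0$.

If $m$ is odd, then $Q=Q^0=\SO_{n+1}$. The group has order two, and its
generator is the coboundary for the spin covering, that is, the class of the
even Clifford algebra.

If $m$ is even, then $\Pic(Q^0)$ has order four. The non-trivial element of
$Q/Q^0$ exchanges the two half-spin characters, so the group of invariants has
order two. The variety $E/Q^0$ has trivial Picard group and only constant units,
and $H^2(Q/Q^0,k^\times)=0$. By the Hochschild--Serre spectral sequence,
$\Br(E/Q)$ injects into these invariants. Finally, $[P]$ has order $g=2$ over
any ground field, by Proposition \ref{framing}.
\qed


\section{Brauer groups for linear systems}\label{systems}

In this last section we work over $\CC$ and apply Proposition \ref{criterion} to
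the space $|L|_{\rm sm}=|L|\smallsetminus\Delta$ of smooth members of a complete
linear system. Recall that $L$ is \emph{$4$-jet ample} if the map
$$
H^0(Y,L)\lra\bigoplus_iL\otimes\O_Y/\mathfrak{m}_{y_i}^{a_i}
$$
is surjective for all distinct points $y_i$ and all positive integers $a_i$ with
$\sum a_i\leq 5$. This holds, for example, for the $a$-th power of a very ample
sheaf if $a\geq4$. The upper bound in the following result, as well as the case
of the plane, is due to Hartlieb and Pi \cite{HP}.

\begin{theorem}\label{linear systems}
Let $Y$ be a simply connected smooth projective variety of dimension $N\geq 1$,
with topological Euler characteristic $e(Y)$, and let $L$ be $4$-jet ample. Then
$\Br(|L|_{\rm sm})$ has order two if
\begin{enumerate}
\item $N$ is odd, or
\item $N$ is even, $e(Y)$ is odd and $L$ is divisible by two in $\Pic(Y)$.
\end{enumerate}
In all other cases it is trivial.
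\end{theorem}

\proof
By jet ampleness, $Z$ is a vector bundle over the complement of the diagonal in
$Y\times Y$, of total dimension $v-2$. For the same reason, a section singular
at $y'$ may have any prescribed $2$-jet at $y$, and no three points of $Y$ are
collinear. So $(Y,L)$ is ordinary, with $t=1$. The group $\Pic(Y)$ is
torsion-free, and for $A=|L|$ we have $\Pic(\Sigma)=\Pic(Y)\oplus\ZZ\zeta$. By
Proposition \ref{criterion}, the Brauer group has order two if both $(N+1)L$ and
$N+1+\deg\Delta$ are divisible by two, and it is trivial otherwise.

Suppose $N$ is odd. A Lefschetz pencil in $|L|$ with general member $X$ and base
locus $X'$ gives
$$
e(Y)=2e(X)-e(X')-\deg\Delta.
$$
The varieties $Y$ and $X'$ are odd-dimensional or empty, so their Euler
characteristics are even. Hence $\deg\Delta$ is even, and both conditions hold.

Suppose $N$ is even. The first condition then says that $L$ is divisible by two.
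If this is so, the Chern classes of $J^1(L)$, which is an extension of $L$ by
$\Omega^1_Y\otimes L$, are congruent modulo two to those of $\Omega_Y^1$. Thus
$\deg\Delta=\deg c_N(J^1(L))\equiv e(Y)$, and the second condition says that
$e(Y)$ is odd.
\qed


\begin{thebibliography}{99}

\bibitem{AM}
B.\ Antieau, L.\ Meier:
The Brauer group of the moduli stack of elliptic curves.
Algebra Number Theory 14 (2020), 2295--2333.

\bibitem{BBGN}
V.\ Balaji, I.\ Biswas, O.\ Gabber, D.\ S.\ Nagaraj:
Brauer obstruction for a universal vector bundle.
C.\ R.\ Math.\ Acad.\ Sci.\ Paris 345 (2007), 265--268.

\bibitem{Benoist}
O.\ Benoist:
Espaces de modules d'intersections compl\`etes lisses.
Thesis, Universit\'e Paris Diderot, 2012.

\bibitem{BO}
S.\ Bloch, A.\ Ogus:
Gersten's conjecture and the homology of schemes.
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 7 (1974), 181--201.

\bibitem{SGA7}
P.\ Deligne, N.\ Katz:
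Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II).
Lecture Notes in Math.\ 340. Springer, Berlin, 1973.

\bibitem{DL}
A.\ Di Lorenzo:
Intersection theory on moduli of smooth complete intersections.
arXiv:2201.06024.

\bibitem{DP1}
A.\ Di Lorenzo, R.\ Pirisi:
Brauer groups of moduli of hyperelliptic curves via cohomological invariants.
arXiv:2002.11065.

\bibitem{DP2}
A.\ Di Lorenzo, R.\ Pirisi:
The Brauer groups of moduli of genus three curves, abelian threefolds and plane
curves. arXiv:2402.06620.

\bibitem{GKZ}
I.\ Gelfand, M.\ Kapranov, A.\ Zelevinsky:
Discriminants, resultants, and multidimensional determinants.
Birkh\"auser, Boston, 1994.

\bibitem{Giraud}
J.\ Giraud:
Cohomologie non ab\'elienne. Springer, Berlin, 1971.

\bibitem{HP}
M.\ Hartlieb, W.\ Pi:
Brauer groups of smooth loci in linear systems and torsors over Jacobians of
plane curves. arXiv:2606.11842.

\bibitem{Reid}
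M.\ Reid:
The complete intersection of two or more quadrics.
Thesis, Cambridge, 1972.

\bibitem{RS}
M.\ Reineke, S.\ Schr\"oer:
Brauer groups for quiver moduli.
Algebr.\ Geom.\ 4 (2017), 452--471.

\bibitem{Saito}
T.\ Saito:
The second Stiefel--Whitney classes of $\ell$-adic cohomology.
arXiv:1012.1922.

\bibitem{Sansuc}
J.-J.\ Sansuc:
Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un
corps de nombres. J.\ Reine Angew.\ Math.\ 327 (1981), 12--80.

\bibitem{Serre}
J.-P.\ Serre:
L'invariant de Witt de la forme $\operatorname{Tr}(x^2)$.
Comment.\ Math.\ Helv.\ 59 (1984), 651--676.

\bibitem{Totaro}
B.\ Totaro:
The Chow ring of a classifying space.
In: Algebraic $K$-theory, pp.\ 249--281. Proc.\ Sympos.\ Pure Math.\ 67.
Amer.\ Math.\ Soc., Providence, 1999.

\end{thebibliography}

\end{document}
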